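\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Parallelogram tilings and the number of orientations]{Parallelogram Tilings, Threads and the Number of Orientations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a tiling of the plane by parallelograms with $m$ different angles, the smallest being $\alpha$, and let $n=\lfloor 2\pi/\alpha\rfloor$. We show that it has at most $mn$ edge directions, and at most $(m+1)n/2$ if $n$ is large in terms of $m$. Examples come within one of the second bound. The tiling need not be vertex-to-vertex. We also prove that face-to-face tilings of $\R^d$ by finitely many shapes of parallelotopes have finitely many orientations, with a bound of optimal order for the number of edge directions.
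\end{abstract}

\maketitle

\section{Introduction}

Tilings by rhombs and parallelograms are standard models both of aperiodic order and of random tilings. Their theory often starts from a finite list of edge directions, as in de Bruijn's description of the Penrose tilings~\cite{dB}, or in recent work on the domino problem~\cite{HLN} and on percolation~\cite{ELT}.

For general polygons, finitely many shapes do not imply finitely many directions. The Pinwheel Tiling~\cite{Rad} uses one triangle in infinitely many orientations, and further examples can be found in~\cite{FSD}. Frettl\"oh and Harriss~\cite{FH} showed that this does not happen in vertex-to-vertex parallelogram tilings. For $m$ prototiles with smallest angle $\alpha$, their argument bounds the number of orientations by a quantity of order $(2m)^{\lceil 2\pi/\alpha\rceil}$. They note that this is not optimal and leave its improvement open. They also expect finiteness to hold for parallelotopes in $\R^d$. We know of no later progress on either question.

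This paper deals with both. Put $n=\lfloor 2\pi/\alpha\rfloor$. Our main result, Theorem~\ref{thm:main}, bounds the number $N$ of edge directions of a parallelogram tiling by
\[
N\le mn \qquad\text{and}\qquad N\le \tfrac12(m+1)n+10m\sqrt n ,
\]
and shows that the term $10m\sqrt n$ can be dropped when $n\ge n_0(m)$. A prototile has at most $N$ orientations of each handedness. The number $m$ needs to count only angles, so the edge lengths are unrestricted, and the tiling need not be vertex-to-vertex. For odd $n$ we construct tilings with $\lfloor (m+1)n/2\rfloor$ edge directions, which is therefore the exact maximum when $n\ge n_0(m)$. For even $n$ and $m\ge2$ the construction loses at most one direction. In $\R^d$ we prove $N\le C_d\,m/\alpha^{d-1}$ for face-to-face tilings, which is sharp up to the constant $C_d$.

The tool of~\cite{FH} is the \emph{worm}, a chain of tiles glued along parallel edges. Such chains go back to de Bruijn and Conway; see also~\cite{Ken,KS}. We use infinitely thin worms, called \emph{threads}, which are the level sets of the coordinates of de Bruijn's lift. Our Cone Lemma and Crossing Lemma are those of~\cite{FH}, transferred to threads. Instead of travelling from one tile to another, we surround a large patch by a polygon of at most $n$ threads and count the threads which leave it. Polygons made of worms also appear in~\cite{ELT}, where the number of edge directions is assumed to be finite.

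The rest of this section fixes the notation. Section~\ref{sec:main} proves the main result, Section~\ref{sec:sharp} gives the examples, and Section~\ref{sec:higher} treats $\R^d$. The last section contains remarks and states what remains open.

A \emph{tiling} of $\R^d$ is a covering by tiles with disjoint interiors. It is \emph{locally finite} if bounded sets meet finitely many tiles, and \emph{face-to-face} if two tiles which meet do so in a common face. In the plane, face-to-face means vertex-to-vertex. The \emph{prototiles} are the congruence classes of tiles. Two tiles have the same \emph{orientation} if they are translates of each other. An \emph{edge direction} is a line through the origin parallel to an edge of a tile, and $N$ denotes the number of edge directions, which a priori may be countably infinite.

\medskip\noindent
{\bf General Assumption:} Unless stated otherwise, $\T$ is a locally finite tiling of $\R^d$, $d\ge2$, by parallelotopes, and it is face-to-face if $d\ge3$. We write $\alpha$ for the infimum of the angles between an edge of a tile and the hyperplane of a facet of that tile not parallel to the edge. We assume $\alpha>0$.

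\begin{definition}
For $d=2$, let $\Lambda$ be the set of interior angles of the tiles, and let $\Theta=\Lambda\cap(0,\pi/2]$. We say that $\T$ \emph{has $m$ angles} if $|\Theta|=m$. Then $\alpha=\min\Theta$, $\Lambda=\pi-\Lambda$ and $|\Lambda|\le 2m$. We put $n=\lfloor2\pi/\alpha\rfloor$.
\end{definition}

\section{Proof of the Main Result}\label{sec:main}

The first two lemmas hold in every dimension.

\begin{lemma}[Height Lemma]\label{lem:height}
Let $u$ be a unit vector parallel to some edge. There is a unique continuous function $h_u\colon\R^d\to\R$ with $h_u(0)=0$ which is affine on each tile, has derivative $1$ in direction $u$ along the edges parallel to $u$, and is constant along every other edge. If $u_1,u_2,\dots$ are unit vectors, one for each edge direction, then
\begin{equation}\label{eq:lift}
x=\sum_i h_{u_i}(x)\,u_i ,
\end{equation}
and on any bounded set all but finitely many $h_{u_i}$ vanish.
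\end{lemma}

\begin{proof}
On each tile $T$ the conditions prescribe a linear part $\omega_T$. If $T$ and $T'$ meet, then $\omega_T$ and $\omega_{T'}$ agree on vectors parallel to $T\cap T'$, because these are spanned by edge directions common to both tiles. Hence, for any point $p$, the functions $x\mapsto\omega_T(x-p)$ on the tiles containing $p$ fit together to a continuous function near $p$. These local solutions are unique up to constants and $\R^d$ is simply connected, so they give a global solution. On a ball about $0$, the function $h_u$ vanishes unless a tile meeting the ball has an edge parallel to $u$. Finally, the two sides of \eqref{eq:lift} agree at $0$ and have the same linear part on each tile.
\end{proof}

\begin{definition}
A number $c$ is \emph{regular} for $u$ if it is not the value of $h_u$ at a vertex of a tile. This excludes only countably many numbers. A nonempty level set $\{h_u=c\}$ with $c$ regular is a \emph{wall}, or a \emph{thread} if $d=2$. The walls belonging to one edge direction form a \emph{family}. Thus there are $N$ families.
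\end{definition}

\begin{lemma}[Cone Lemma]\label{lem:cone}
Let $W=\{h_u=c\}$ be a wall, let $p\in W$, and let $C=\{v\neq0:\angle(u,v)<\alpha\}$. Then $h_u>c$ on $p+C$ and $h_u<c$ on $p-C$. Moreover, $W$ is the graph of a Lipschitz function on the whole hyperplane $u^\perp$.
\end{lemma}

\begin{proof}
Let $v\in C$. If a tile $T$ has an edge parallel to $u$, then $\omega_T(v)>0$ by the definition of $\alpha$. Otherwise $\omega_T=0$. As $c$ is regular, all tiles containing $p$ are of the first kind. This proves the first claim. It follows that $W$ is a Lipschitz graph over a nonempty subset of $u^\perp$. This subset is closed because $W$ is closed, and it is open by the intermediate value theorem.
\end{proof}

For the rest of this section, $d=2$ and $\T$ has $m$ angles. A thread $\{h_u=c\}$ is a polygonal line. It passes through each of its tiles from one edge parallel to $u$ to the opposite edge, running parallel to the other two edges.

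Write $e(\psi)=(\cos\psi,\sin\psi)$. An oriented thread has \emph{label} $\psi\in\R/2\pi\Z$ if it is a level set of $h_{e(\psi)}$ with the larger values on its right. It then always moves in directions $e(\varphi)$ with $\psi<\varphi<\psi+\pi$. Reversing the orientation adds $\pi$ to the label.

\begin{lemma}[Crossing Lemma]\label{lem:cross}
Two different threads meet at most once, and they cross if they meet. No point lies on three threads. Suppose that $W$ and $W'$ have labels $\psi$ and $\psi'$, and that $W$ crosses $W'$ from left to right, or equivalently that $W'$ crosses $W$ from right to left. Then $\psi'-\psi\in\Lambda+2\pi\Z$. At the crossing, $W$ moves in direction $e(\psi')$ and $W'$ in direction $e(\psi+\pi)$.
\end{lemma}

In particular, a thread is crossed by threads of at most $2m$ families.

\begin{proof}
Different threads of one family are disjoint. So a common point of $W$ and $W'$ lies in a tile with the two edge directions $e(\psi)$ and $e(\psi')$. It is an interior point, by regularity, and no third family meets this tile. In the tile, $W$ moves in direction $\pm e(\psi')$, where the sign is that of $\sin(\psi'-\psi)$. The sign $+$ means that $W$ crosses $W'$ from left to right. Hence all crossings have the same sense, and there is only one. The remaining claims follow by exchanging $W$ and $W'$.
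\end{proof}

A \emph{cell} is a bounded component $K$ of the complement of finitely many threads. It lies on one side of each of them, so it contains at most one of the four sectors at any of their crossings. It is simply connected, because threads are unbounded. Hence $\partial K$ is a simple closed polygonal curve. Its maximal arcs on single threads are the \emph{sides} of $K$. We orient them anticlockwise and call them $V_1,\dots,V_k$ in this order, with indices modulo $k$. The common point of $V_j$ and $V_{j+1}$ is \emph{corner $j$}.

\begin{lemma}[Enclosure Lemma]\label{lem:enclose}
Every bounded set lies in a cell. The labels of the sides $V_j$ of any cell have real representatives $\rho_j$, $j\in\Z$, with
\[
\gamma_j:=\rho_{j+1}-\rho_j\in\Lambda,\qquad \rho_{j+k}=\rho_j+2\pi .
\]
In particular, $3\le k\le n$.
\end{lemma}

\begin{proof}
Let $B$ be a closed disc about $0$, and let $M_i=\max_B|h_{u_i}|$. Only finitely many $M_i$ are nonzero. Choose $c_i\in(M_i,M_i+2^{-i})$ such that $\pm c_i$ are regular for $u_i$, and choose $R>\sum_i c_i$. By \eqref{eq:lift}, the open sets $\{|h_{u_i}|>c_i\}$ cover the circle $|x|=R$, so finitely many of them do. The corresponding level sets $\{h_{u_i}=\pm c_i\}$ miss $B$ and separate it from this circle. Thus $B$ lies in a cell.

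In any cell, the thread of $V_j$ crosses that of $V_{j+1}$ from left to right. So the representatives can be chosen with $\gamma_j\in\Lambda$. Along $V_j$, measure the direction of motion by its angle in $(\rho_j,\rho_j+\pi)$. At corner $j$ this angle jumps from $\rho_{j+1}$ to $\rho_j+\pi$, by the Crossing Lemma. Thus all its jumps, at corners and within sides, are less than $\pi$ in absolute value. They are therefore the exterior angles of $\partial K$, and these add up to $2\pi$. Hence $\rho_{j+k}=\rho_j+2\pi$. The bounds on $k$ follow from $\alpha\le\gamma_j<\pi$.
\end{proof}

A thread which meets a cell $K$ crosses each of the threads defining $K$ at most once. So it meets $K$ in a single arc, and the ends of this arc lie on two different sides.

\begin{lemma}\label{lem:linear}
$N\le mn$.
\end{lemma}

\begin{proof}
Take any finite number $N'$ of threads from different families, and a cell which meets all of them. Each of them crosses two sides, and each side is crossed by at most $2m$ of them. Hence $2N'\le 2mn$.
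\end{proof}

To gain the remaining factor of about two, we use the crossings inside the cell as well.

\begin{lemma}\label{lem:chords}
There is a cell $K$ with the following property. From each family which contains no side of $K$ one can choose a thread meeting $K$, in such a way that no chosen thread joins two consecutive sides.
\end{lemma}

\begin{proof}
Call a cell complete if every family has a thread which carries a side of the cell or meets the cell. Complete cells exist by Lemmas~\ref{lem:enclose} and~\ref{lem:linear}. Let $K$ be one with the largest number $k$ of sides, and choose the threads meeting it arbitrarily.

Suppose that a chosen thread joins consecutive sides. It cuts $K$ into a cell $\Delta$ with three sides and a cell $K'$ with $k+1$ sides. Take such a thread for which $\Delta$ has least area. Every other chosen thread meets $K'$, since otherwise it would cut off a smaller cell at the same corner. Every side of $K$ contributes a side to $K'$. So $K'$ is complete, a contradiction.
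\end{proof}

Fix such a cell $K$, and call the chosen threads \emph{chords}. There are at least $N-k$ chords. Orient a chord from $V_l$ to $V_r$, where $l+2\le r\le l+k-2$. It crosses $V_l$ from right to left and $V_r$ from left to right. Since $0<\rho_r-\rho_l<2\pi$, its label has a real representative $\psi$ with
\begin{equation}\label{eq:ends}
\psi-\rho_l\in\Lambda,\qquad \rho_r-\psi\in\Lambda .
\end{equation}
We write the chord as $(l,\psi,r)$, and call the numbers in \eqref{eq:ends} the \emph{angles} at its ends. The same chord can be written as $(r,\psi+\pi,l+k)$. Modulo $\pi$, the labels of the chords differ from each other and from all $\rho_j$.

Suppose that the ends of $(l',\psi',r')$ and $(l,\psi,r)$ satisfy $l'<l<r'<r<l'+k$. We then say that the two chords \emph{interlace}. The second crosses the first from right to left, and $-\pi<\psi-\psi'<2\pi$ by \eqref{eq:ends}. Hence
\begin{equation}\label{eq:interlace}
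\psi-\psi'\in\Lambda .
\end{equation}
A chord interlaces with at most $2m$ chords, and at most $2m$ chords have an end on a given side.

We need a classical fact about nonempty finite sets $A,B\subset\R$. One has $|A-B|\ge|A|+|B|-1$. If equality holds and $|A|,|B|\ge2$, then $A-B$ is an arithmetic progression. Indeed, list $A$ increasingly as $(a_i)$ and $B$ decreasingly as $(b_j)$. Then $a_i-b_j$ increases strictly along every monotone lattice path from the first pair to the last. In the case of equality each such path lists all of $A-B$. So $a_{i+1}-b_j=a_i-b_{j+1}$ throughout, and $A$ and $B$ are progressions with the same difference.

Now assign each end of each chord to one of the two corners of its side. The ends assigned to corner $j$ come from chords written as $(j,\psi,r)$ or as $(l,\psi',j+1)$. Let $A_j$ consist of $\rho_{j+1}$ and these labels $\psi$. Let $B_j$ consist of $\rho_j$ and these labels $\psi'$. Call the assignment \emph{admissible} if $\rho_r-\rho_l<2\pi$ whenever ends of $(j,\psi,r)$ and $(l,\psi',j+1)$ are assigned to corner $j$.

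\begin{lemma}[Corner Lemma]\label{lem:corner}
For an admissible assignment, $A_j-B_j\subset\Lambda$ for all $j$, and
\[
2N\le\sum_{j=1}^k\bigl(|A_j|+|B_j|\bigr)\le k+\sum_{j=1}^k|A_j-B_j| .
\]
In particular, $2N\le(m+1)n$ if all sets $A_j-B_j$ lie in $\Theta$.
\end{lemma}

\begin{proof}
The differences involving $\rho_j$ or $\rho_{j+1}$ lie in $\Lambda$ by Lemma~\ref{lem:enclose} and \eqref{eq:ends}. The others lie in $\Lambda$ by \eqref{eq:interlace}, since $l<j<j+1<r<l+k$. The middle sum counts every side and every chord twice.
\end{proof}

It remains to control the obtuse differences. Unless stated otherwise, we write every chord with $\rho_r-\rho_l\le\pi$, fixing one of the two orientations in the case of equality. The chord then \emph{starts} at $l$ and \emph{ends} at $r$. Its \emph{arc} is $[\rho_l,\rho_r]\subset\R/2\pi\Z$, and its \emph{length} is $\rho_r-\rho_l$. Two chords which do not interlace have arcs which are nested or have disjoint interiors.

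The \emph{gap} of corner $j$ is the arc $[\rho_j,\rho_{j+1}]$. The \emph{standard assignment} gives the ends of $(l,\psi,r)$ to the corners $l$ and $r-1$. It is admissible, because lengths are at most $\pi$. For $a\in A_j$ and $b\in B_j$ we have
\begin{equation}\label{eq:diff}
a-b<(a-\rho_j)+(\rho_{j+1}-b).
\end{equation}
In the standard assignment, each bracket equals $\gamma_j$ or is less than the length of a chord at corner $j$.

\begin{theorem}\label{thm:main}
Let $\T$ be a locally finite tiling of the plane by parallelograms, not necessarily vertex-to-vertex. Suppose that $\T$ has $m$ angles, the smallest being $\alpha$, and let $n=\lfloor2\pi/\alpha\rfloor$. Then the number $N$ of edge directions satisfies
\begin{enumerate}
\item[(a)] $N\le mn$;
\item[(b)] $N\le\frac12(m+1)n+10m\sqrt n$;
\item[(c)] $N\le\frac12(m+1)n$ if $n\ge n_0(m)$, where $n_0(m)$ depends only on $m$.
\end{enumerate}
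Each prototile occurs in at most $2N$ orientations, and in at most $N$ if it is a rhomb or a rectangle.
\end{theorem}

\begin{proof}
A rotated copy of a parallelogram is determined up to translation by the direction of a marked edge. Applying this to a prototile and to its mirror image gives the last sentence. Part (a) is Lemma~\ref{lem:linear}.

\medskip\noindent\emph{Proof of} (b).
By (a) we may assume $n>400$. Put $q=\lceil\sqrt n/2\rceil$ and $\delta=\pi/q$. We use the standard assignment and delete chords in two steps. The sets $A_j$ and $B_j$ refer to the chords which remain.

Divide $\R/2\pi\Z$ into $2q$ half-open blocks of length $\delta$. Call a corner \emph{ordinary} if its gap lies in one block. All but at most $2q$ corners are ordinary. Call a chord \emph{long} if its length exceeds $\delta$. In each block in which a long chord starts, take a long chord $W$ which starts first, and delete all chords interlacing with $W$. This deletes at most $4mq$ chords.

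Let $j$ be an ordinary corner. If a long chord starts at $j$, then every long chord ending at $j+1$ interlaces with the chord $W$ of this block, and has been deleted. So one of the brackets in \eqref{eq:diff} is less than $\delta$. Consequently:
\begin{equation}\label{eq:long}
\text{if $\theta\in A_j-B_j$ and $\theta>2\delta$, then corner $j$ has a chord of length $>\theta-\delta$.}
\end{equation}

Next we treat $t=\delta,2\delta,\dots,(q-1)\delta$ in turn. We claim that, after deleting at most $4m$ further chords, at most $2(\pi-t)/\alpha+4$ corners have a chord of length at least $t$. If there are such chords, take one whose arc $I$ is minimal under inclusion, and delete all chords interlacing with it. The arc of each remaining chord of length at least $t$ contains $I$ or misses the interior of $I$.

If all these arcs contain $I$, then they extend at most $\pi-t$ beyond either end of $I$. Otherwise take a minimal one, $I'$, among those missing the interior of $I$, and delete all chords interlacing with its chord. The complement of $I\cup I'$ has length at most $2(\pi-t)$. In either case, no remaining arc of length at least $t$ has an endpoint in the interior of a selected arc. So the corners in question have their gaps in a set of length at most $2(\pi-t)$, apart from the first and last gap of each selected arc. Gaps have length at least $\alpha$, and the claim follows.

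For $\theta\in\Lambda$, the number of ordinary corners with $\theta\in A_j-B_j$ is now at most
\[
2(\pi-\theta+2\delta)/\alpha+4 .
\]
This is trivial for $\theta\le2\delta$. Otherwise apply \eqref{eq:long} and the claim with $\theta-2\delta<t\le\theta-\delta$. The elements of $\Lambda$ have mean $\pi/2$, and $2\pi/\alpha<n+1$. Hence
\[
\sum_{j\text{ ordinary}}|A_j-B_j|\le 2m\Bigl(\frac{\pi+4\delta}{\alpha}+4\Bigr)\le m(n+1)\Bigl(1+\frac4q\Bigr)+8m .
\]
The other corners contribute at most $4mq$. At most $8mq$ chords were deleted, and each has two ends. The count in the Corner Lemma gives
\begin{align*}
2N&\le(m+1)n+m\Bigl(9+\frac{4(n+1)}q+20q\Bigr)\\
&\le (m+1)n+m\bigl(18\sqrt n+30\bigr)\le(m+1)n+20m\sqrt n .
\end{align*}

\medskip\noindent\emph{Proof of} (c).
Fix $m$, let $n$ be large, and suppose that $2N>(m+1)n$. All implied constants depend only on $m$. We use the standard assignment, except in Case~1 below.

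Every gap lies in the arcs of $O(1)$ chords. Indeed, by \eqref{eq:ends} there are at most $4m^2$ different lengths. Two chords of equal length covering a common gap interlace or have the same arc, so there are at most $4m$ of each length. It follows that only $O(1)$ chords have length at least $\pi/4$, since the interior of each such arc contains one of nine equally spaced points.

By \eqref{eq:diff}, all but $O(1)$ corners therefore have $A_j-B_j\subset\Theta$, and hence $|A_j|+|B_j|\le m+1$. The others have $|A_j|+|B_j|\le2m+1$. The sum over the $k\le n$ corners exceeds $(m+1)n$. Thus $k=n-O(1)$, and $|A_j|+|B_j|=m+1$ for all but $O(1)$ corners. Moreover,
\[
\sum_{j=1}^k(\gamma_j-\alpha)=2\pi-k\alpha=O(\alpha).
\]
In particular, all $\gamma_j$ lie in $\Theta$. Put $\eps=1/(100m)$. Call corner $j$ \emph{good} if all its chords have length less than $\pi/4$, and
\[
A_j-B_j=\Theta,\qquad |A_j|+|B_j|=m+1,\qquad \gamma_j<(1+\eps)\alpha .
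\]
We have shown that all but $O(1)$ corners are good. Both angles of a chord at a good corner lie in $\Theta$. Let $\tau=\max\Theta$.

\smallskip\noindent\emph{Case 1: $\tau<3\alpha/2$.}
A chord with an end on $V_j$ can be written as $(j,\psi,r)$ or as $(r-k,\psi-\pi,j)$. The two resulting angles at this end add up to $\pi$. Assign the end to corner $j$ if the first of them lies in $\Theta$, and to corner $j-1$ otherwise. If ends of $(j,\psi,r)$ and $(l,\psi',j+1)$ are assigned to corner $j$, then
\[
\rho_r-\rho_l\le2(\tau+\pi-\alpha)-\alpha<2\pi .
\]
So this assignment is admissible. By \eqref{eq:diff}, all elements of $A_j-B_j$ are less than $2\tau<\pi/2$. The Corner Lemma gives $2N\le(m+1)n$, a contradiction.

\smallskip\noindent\emph{Case 2: $\tau\ge3\alpha/2$, and $\Theta=\{\alpha+i\beta:0\le i<m\}$ is an arithmetic progression.}
Here $m\ge2$ and $\beta>\eps\alpha$, so $\gamma_j=\alpha$ at each good corner. At such a corner we have $A_j=\rho_{j+1}+\beta P$ and $B_j=\rho_j-\beta Q$. The sets $P$ and $Q$ consist of nonnegative integers, with $|P|+|Q|=m+1$ and $\max P+\max Q=m-1$. Hence both are intervals of integers beginning at $0$. So the $m-1$ ends at this corner have angles $\alpha+i\beta$ with $i\ge1$, and the mean of these indices $i$ is at most $m/2$.

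All but $O(1)$ chords cover only gaps of good corners. As $n$ is large, one of these chords has indices $i,i'$ with $s:=i+i'\le m$. Its length $2\alpha+s\beta$ is a multiple of $\alpha$. Therefore $\Theta\subset w\Z$, where $w=\alpha/s$. Rotate the tiling so that $\rho_0=0$. Then all $\rho_j$ lie in $w\Z$. So do the labels of all chords, since at least one angle of each chord lies in $\Theta$.

If $\pi\in w\Z$, then $N\le\pi/w<m(n+1)/2\le(m+1)n/2$. If $\pi\notin w\Z$, then $A_j-B_j\subset\Lambda\cap w\Z=\Theta$ for all $j$, and the Corner Lemma applies. Both alternatives give a contradiction.

\smallskip\noindent\emph{Case 3: $\tau\ge3\alpha/2$, and $\Theta$ is not an arithmetic progression.}
Now $m\ge3$, and at each good corner one of $A_j$, $B_j$ is a singleton. So a good corner $j$ has one of two types.
\begin{itemize}
\item[L:] $A_j=\rho_j+\Theta$, and no chord ends at $j+1$.
\item[R:] $B_j=\rho_{j+1}-\Theta$, and no chord starts at $j$.
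\end{itemize}
The chords starting in a run of consecutive corners of type L all cover the last gap of the run. So such a run has length $O(1)$, and the same holds for type R. After renumbering, we may therefore assume that corners $0,1,2$ are good, that $0$ has type L, and that $1$ has type R. Put
\[
s=\rho_2-\rho_0,\qquad \Theta_0=(s-\Theta)\cap\Theta,\qquad Y=(s-\Theta)\setminus\Theta .
\]
Then $s<(2+2\eps)\alpha$, so $\Theta_0\subset[\alpha,(1+2\eps)\alpha)$ and $s-\tau\in Y$. Also $|\Theta_0|+|Y|=m$.

Let $y,y'\in Y$. Then $\rho_2-y\in A_0$ and $\rho_0+y'\in B_1$. Since $y,y'\notin\Theta$, these numbers differ from $\rho_1$, and they are labels of chords which do not run from $0$ to $2$. Thus we have chords $(0,\rho_2-y,r)$ with $r\ge3$ and $(l,\rho_0+y',2)$ with $l\le-1$. They interlace, and both have length less than $\pi/4$. By \eqref{eq:interlace}, $s-y-y'\in\Theta$. Hence
\[
Y+Y\subset\Theta_0\cup Y .
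\]
No chord has label $\rho_2$, so $0\notin Y$. If $\min Y$ were negative, then $2\min Y$ would violate this inclusion. So all elements of $Y$ are positive, and $Y+\max Y\subset\Theta_0$. This has two consequences. First, $|\Theta_0|\ge|Y|$, so $|\Theta_0|\ge2$. Second, $\max Y<(\frac12+\eps)\alpha$, hence $\min Y>(\frac12-\eps)\alpha$, and
\[
\tau=s-\min Y<(\tfrac32+3\eps)\alpha .
\]

The chord $(0,\rho_0+\tau,r)$ has $r\ge3$ and length at most $2\tau<4\alpha$. So $r=3$, and corner $2$ has type R. Choose $\theta\in\Theta_0$ with $\theta\ne\gamma_2$. There is then a chord $(l,\rho_3-\theta,3)$. No chord starts at $1$, so $l\le0$. The angle at its start is therefore at least $3\alpha-\theta>(2-2\eps)\alpha>\tau$. But this angle lies in $\Theta$, which is the final contradiction.
\end{proof}

\section{Sharpness of the Bound}\label{sec:sharp}

Our examples are perturbations of tilings which consist of finitely many lattice sectors.

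\begin{lemma}[Star Lemma]\label{lem:star}
Let a finite complete simplicial fan in $\R^d$ be given, with rays spanned by unit vectors $v$. For each $v$, let $U_v$ be a nonempty finite set of unit vectors sufficiently close to $v$. Then there is a locally finite face-to-face tiling of $\R^d$ whose tiles, up to translation, are exactly the parallelotopes spanned by $u_1\in U_{v_1},\dots,u_d\in U_{v_d}$, where $v_1,\dots,v_d$ span a maximal cone of the fan.
\end{lemma}

\begin{proof}
Tile each maximal cone by the lattice translates of the parallelotope spanned by its generators. This is a face-to-face tiling of $\R^d$. Let $P_v\colon[0,\infty)\to\R^d$ be the polygonal path from $0$, parametrised by length, whose unit steps run periodically through $U_v$. On each cone put $\Psi(\sum t_vv)=\sum P_v(t_v)$. The map $\Psi$ is continuous, and it is affine on each tile with linear part close to the identity. So $\Psi-\mathrm{id}$ is a contraction, and $\Psi$ is a homeomorphism of $\R^d$. The images of the tiles form the required tiling.
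\end{proof}

\begin{theorem}\label{thm:sharp}
Let $n\ge5$ and $m\ge1$, with $m\ge2$ if $n$ is even. There is a vertex-to-vertex tiling with $m$ rhombic prototiles and $\lfloor2\pi/\alpha\rfloor=n$ such that
\[
N=\bigl\lfloor\tfrac12(m+1)n\bigr\rfloor\ \text{ if $n$ is odd},\qquad N\ge\tfrac12(m+1)n-1\ \text{ if $n$ is even}.
\]
If $m$ and $n$ are odd, then one of its prototiles occurs in $\frac12(m+1)n$ orientations.
\end{theorem}

\begin{proof}
Let $E_s=\{1-s,3-s,\dots,s-1\}$. Then $|E_s|=s$ and $E_s-E_{s'}=E_{s+s'-1}$. Put $s_j=\lfloor\frac{m+1}2\rfloor$ for even $j$ and $s_j=\lceil\frac{m+1}2\rceil$ for odd $j$. For small $\eta>0$ and $\sigma\in\{0,1,2\}$, let
\[
\theta=\frac{2\pi-\sigma\eta}{n},\qquad D_j=j\theta+\eta E_{s_j}\quad(0\le j<n),\qquad D_n=D_0+2\pi .
\]
Then $D_{j+1}-D_j=\theta+\eta E_m$ for $j<n-1$, and
\[
D_n-D_{n-1}=\theta+\eta\,(\sigma+E_{s_0}-E_{s_{n-1}}).
\]
We make this last set a subset of $\theta+\eta E_m$ as follows.
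\begin{itemize}
\item If $n$ is odd, take $\sigma=0$ for odd $m$ and $\sigma=1$ for even $m$.
\item If $n$ is even and $s_0\neq s_{n/2}$, take $\sigma=0$.
\item If $n$ is even and $s_0=s_{n/2}$, take $\sigma=2$ and remove the least element of $D_{n-1}$. This set stays nonempty because $m\ge2$.
\end{itemize}
Apply the Star Lemma to the rays $e(2\pi j/n)$ and the sets $e(D_j)$. We obtain a tiling by unit rhombs with $\Theta=\theta+\eta E_m$. For small $\eta$ we have $2\pi/(n+1)<\alpha\le2\pi/n$.

The sets $D_0,\dots,D_{n-1}$ are disjoint modulo $\pi$. For odd $n$ this holds because $\eta$ is small. For even $n$ it holds because, in addition, $D_{j+n/2}-D_j-\pi$ consists of odd multiples of $\eta$. Hence $N=\sum_{j<n}|D_j|$, which gives the stated values. If $m$ and $n$ are odd, then $D_{j+1}=D_j+2\pi/n$ for all $j$. So the rhomb spanned by $e(\psi)$ and $e(\psi+2\pi/n)$ occurs for each of the $N$ directions $\psi$.
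\end{proof}

\section{Higher Dimensions}\label{sec:higher}

In $\R^d$ we replace the enclosing polygon by a volume estimate. It shows that every wall is pierced by a fixed proportion of all worms passing through a large ball.

\begin{theorem}\label{thm:higher}
Let $\T$ be a face-to-face tiling of $\R^d$ by parallelotopes, with $m$ prototiles. Then
\[
N\le \frac{4^d\,(d+1)!\;m}{\sin^{d-1}\alpha},
\]
and each prototile occurs in at most $N^d$ orientations. Conversely, there is $c_d>0$ such that $N\ge c_d\,m/\alpha^{d-1}$ for some such tilings with $\alpha$ arbitrarily small and $m\alpha^{d-1}$ arbitrarily large.
\end{theorem}

\begin{proof}
Let $F$ be a facet of a tile. Passing repeatedly to the opposite facet and to the neighbouring tile, in both directions, gives a biinfinite chain $W$, which we call a \emph{worm}. Its tiles are translates of sets $F+[0,1]v$, where the \emph{steps} $v$ all point to the same side of $F$. Each tile lies in $d$ worms. Give $W$ the weight $a(W)=\operatorname{vol}_{d-1}F$. Let $\mathcal W_r$ be the set of worms with a tile meeting the ball $B_r$ of radius $r$ about $0$. Write $\kappa_d$ for the volume of the unit ball in $\R^d$. We combine three estimates, as $r\to\infty$.

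First, the steps of one worm have at most $M=2^{d-1}d!\,m$ directions. Indeed, a prototile has $d$ facets up to its central symmetry. At most $2^{d-1}(d-1)!$ isometries map such a facet onto $F$, and each has exactly one extension which puts the prototile on the prescribed side.

Second, every $W\in\mathcal W_r$ has tiles in $B_{2r+O(1)}$ whose steps have total length at least $2r$. To see this, follow $W$ for length $r$ in both directions from a tile meeting $B_r$. A tile with step $v$ has volume at least $a(W)|v|\sin\alpha$. Hence
\begin{equation}\label{eq:volume}
2r\sin\alpha\sum_{W\in\mathcal W_r}a(W)\le d\,\kappa_d\,(2r+O(1))^d .
\end{equation}

Third, every wall $H=\{h_u=c\}$ satisfies
\begin{equation}\label{eq:area}
\operatorname{vol}_{d-1}(H\cap B_r)\ge(1-o(1))\,\kappa_{d-1}r^{d-1}\sin^{d-2}\alpha .
\end{equation}
For this we may move the origin onto $H$. Let $x'$ be the projection of $x$ to $u^\perp$, and put $\Phi(x)=|x|\,x'/|x'|$. The nonzero singular values of the derivative of $\Phi$ are $1$, once, and $|x|/|x'|$, taken $d-2$ times. By the Cone Lemma, $|x|/|x'|\le1/\sin\alpha$ on $H\setminus\{0\}$. So $\Phi$ expands $(d-1)$-dimensional volume on $H$ by a factor of at most $1/\sin^{d-2}\alpha$. Since $H$ is a continuous graph over $u^\perp$, the image of $H\cap B_r\setminus\{0\}$ is all of $u^\perp\cap B_r\setminus\{0\}$. This proves \eqref{eq:area}.

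If $H$ meets a tile, then it does so in a section of volume $a(W)$, where $W$ is the worm which passes through this tile with a step parallel to $u$. Different tiles meeting $H$ give different worms. Indeed, $h_u$ is monotone along the path through the centres of the successive facets of a worm, and it takes the value $c$ only where it is strictly monotone. Thus the left side of \eqref{eq:area} is at most the total weight of the worms in $\mathcal W_r$ which have a step parallel to $u$.

Sum this over walls from any finite number $N'$ of families. Each worm is counted at most $M$ times. Using \eqref{eq:volume} and letting $r\to\infty$, we get
\[
N'\kappa_{d-1}\sin^{d-2}\alpha\le \frac{M\,2^{d-1}d\,\kappa_d}{\sin\alpha}.
\]
Since $\kappa_d\le2\kappa_{d-1}$, the bound on $N$ follows. A copy of a prototile is determined up to translation by the directions of $d$ marked edges at a vertex, which gives the bound $N^d$.

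For the converse, all implied constants depend only on $d$. Given a small $\eps$, triangulate the unit sphere into $\asymp\eps^{1-d}$ spherical simplices with diameters and altitudes $\asymp\eps$. For instance, project a standard grid triangulation of the boundary of a cube. Inside each simplex perform $d$ stellar subdivisions at nearly central points, each time continuing in a part which omits one more of the original vertices. This produces a simplex with only new vertices. Subdivide it once more at a nearly central point, which we call \emph{special}. All diameters and altitudes are still $\asymp\eps$.

Each original simplex can be rotated into one fixed cap of radius $O(\eps)$. There we may take all the new points from a fixed, sufficiently fine net of $O(1)$ points. Then the stars of the special points fall into $O(1)$ congruence classes.

Apply the Star Lemma to the resulting fan. For special $v$, let $U_v$ have $s\ge\eps^{1-d}$ elements, chosen congruently in congruent stars. For all other $v$, let $U_v=\{v\}$. The tiling has $\alpha\asymp\eps$, $m=O(s+\eps^{1-d})=O(s)$, and $N\asymp s\,\eps^{1-d}$. By the upper bound, $m\to\infty$ as $s\to\infty$ with $\eps$ fixed.
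\end{proof}

\begin{corollary}\label{cor:zono}
The tiles occur in finitely many orientations in every face-to-face tiling of $\R^d$ by zonotopes with finitely many prototiles. The same holds for every tiling of the plane by centrally symmetric convex polygons with finitely many prototiles, whether or not it is vertex-to-vertex.
\end{corollary}

\begin{proof}
Centrally symmetric convex polygons are zonotopes. We use the standard construction of regular zonotopal subdivisions, compare~\cite{Zie}. Choose unit vectors $u_1,u_2,\dots$ for the edge directions. Choose real numbers $w_1,w_2,\dots$ such that no linear functional takes the values $w_i$ on a linearly dependent set of the $u_i$. This can be done inductively, avoiding finitely many values at each step.

A tile is a translate of a finite sum $\sum[0,a_i]u_i$. Lift it to $\sum[0,a_i](u_i,w_i)\subset\R^{d+1}$, and project the lower faces back. By the choice of the $w_i$, this cuts the tile into parallelotopes, each spanned by $d$ of the vectors $a_iu_i$. These have finitely many shapes altogether. The subdivision induced on a face of the tile is given by the same rule applied to that face. So a face-to-face tiling remains face-to-face. Now apply Theorem~\ref{thm:higher} or Theorem~\ref{thm:main}.
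\end{proof}

\section{Remarks}

The closing remarks of the arXiv version of~\cite{FH} assert the finiteness result for tilings which are not vertex-to-vertex, by subdividing them into vertex-to-vertex tilings. The planar part of Corollary~\ref{cor:zono} follows at once from that assertion, so we do not claim it as a new statement. However, such a subdivision need not exist. Take horizontal rows of unit squares, with row $i$ shifted by $i\sqrt2$. In a locally finite refinement by parallelograms, every thread has to cross the boundary of a square, so all edges are horizontal or vertical. If the refinement were vertex-to-vertex, then every vertical edge would extend to a full line of edges, and these lines would be dense. This is why we work with threads.

For $d\ge3$ the face-to-face hypothesis cannot be removed. Parallel layers of unit cubes can be rotated against each other through arbitrary angles, which gives infinitely many orientations with one prototile.

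Theorems~\ref{thm:main} and~\ref{thm:sharp} determine the largest possible $N$ exactly for all odd $n\ge n_0(m)$, and for all odd $n\ge5$ if $m=1$. For $m\ge2$ they determine it to within one for even $n\ge n_0(m)$, and to within a factor $1+O(n^{-1/2})$ for all $n\ge5$, uniformly in $m$. We have not been able to decide whether $N\le\frac12(m+1)n$ holds without the condition $n\ge n_0(m)$. By the Corner Lemma, a counterexample would need an obtuse difference in every admissible assignment.

\begin{thebibliography}{99}

\bibitem{dB} N.~G. de Bruijn, \emph{Algebraic theory of Penrose's non-periodic tilings of the plane I, II}, Indag. Math. \textbf{43} (1981), 39--66.

\bibitem{ELT} S.~Esnay, V.~Lutfalla and G.~Theyssier, \emph{Bootstrap percolation on rhombus tilings}, arXiv:2409.02520.

\bibitem{FH} D.~Frettl\"oh and E.~Harriss, \emph{Parallelogram tilings, worms, and finite orientations}, Discrete Comput. Geom. \textbf{49} (2013), 531--539; arXiv:1202.4686.

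\bibitem{FSD} D.~Frettl\"oh, A.~L.~D. Say-awen and M.~L.~A.~N. De Las Pe\~nas, \emph{Substitution tilings with dense tile orientations and $n$-fold rotational symmetry}, arXiv:1602.00518.

\bibitem{HLN} B.~Hellouin de Menibus, V.~H. Lutfalla and C.~No\^us, \emph{The Domino problem is undecidable on every rhombus subshift}, arXiv:2302.12086.

\bibitem{Ken} R.~Kenyon, \emph{Tiling a polygon with parallelograms}, Algorithmica \textbf{9} (1993), 382--397.

\bibitem{KS} R.~Kenyon and J.-M. Schlenker, \emph{Rhombic embeddings of planar quad-graphs}, Trans. Amer. Math. Soc. \textbf{357} (2005), 3443--3458.

\bibitem{Rad} C.~Radin, \emph{The pinwheel tilings of the plane}, Ann. of Math. \textbf{139} (1994), 661--702.

\bibitem{Zie} G.~M. Ziegler, \emph{Lectures on Polytopes}, Graduate Texts in Mathematics 152, Springer, 1995.

\end{thebibliography}

\end{document}
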